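\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand\vmax{\overline{v}}
\newcommand\E{\mathbb{E}}
\newcommand\cA{\mathcal{A}}
\newcommand\cD{\mathcal{D}}
\newcommand\cH{\mathcal{H}}
\begin{document}

\title{An Exactly Maxmin Auction for Many Bidders with Independent Private Values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seller faces $n$ bidders with iid private values and knows only the mean of the values and an upper bound on them. For every $n$ above an absolute constant, every mean and every seller's valuation, we determine her maxmin revenue over all mechanisms exactly. It is attained by a lottery over deterministic dominant-strategy auctions, and it equals the revenue of Myerson's auction at the least favorable distribution. The optimal auction pools the leading bidders at a price set by a losing bid, and lets the highest bidder escape the pool by beating a random markup over that price.
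\end{abstract}

Keywords: Robust mechanism design; Maxmin auctions; Pooling; Strong duality

JEL codes: D44, D82

\section{Introduction}
An optimal auction is tailored to the distribution of bidders' values. A seller who knows only the mean $m$ of this distribution and an upper bound $\vmax$ may instead maximize her worst-case expected revenue. \citet{suz} shows that if values are iid and she runs a second-price auction with a deterministic reserve, she should set the reserve to her own valuation. He leaves open which \emph{mechanism} is best for a fixed number of bidders. The obstacle is that iid laws do not form a convex set, so linear programming duality does not apply.

In this paper, we answer the question for all $n\geq n_0$, where $n_0$ is an absolute constant. The game between the seller and Nature has a saddle point. In it, a dominant-strategy auction guarantees as much as the seller could get if Nature moved first and disclosed the distribution. Unless $m$ is exponentially close to the seller's valuation, the maxmin revenue is
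\[
\vmax-(\vmax-m)\max_{0<T<1}\frac{T^n}{T+(1-T)\ln(1-T)},
\]
and the optimal auction always sells and does not depend on $m$. We solve the remaining range of means as well.

The proof describes Nature's choice by a quantile function, in which the order statistics are linear. If revenue is convex in the ordered bids, Nature's problem is therefore convex, and a first-order condition certifies a worst case. We introduce a family of truthful auctions with this property and mix them so that the condition holds at the right distribution. One member of the family has to be modified on a rare event, and we show that the resulting loss of convexity is harmless. The mixture comes from a perturbation argument. We do not compute $n_0$, and the theorem does not cover $3\le n<n_0$.

\subsection{Related literature}
\citet{carrasco} solve the problem for one buyer with a log-uniform random price. \citet{btc} show that for two iid bidders a second-price auction with a random reserve is optimal; see also \citet{zhang}. For $n\geq3$, \citet{btc} find the best random reserve and pose the optimal auction as their Open Question~1. \citet{cy} find the distribution that minimizes the revenue of Myerson's auction and ask whether the resulting upper bound is tight. Our worst-case distribution and upper bound are theirs, up to a normalization. What is new is the auction that attains the bound. \citet{bctyz} prove such an equality between maxmin dominant-strategy revenue and minmax Bayesian revenue when the seller knows expected order statistics instead of the mean. In their settings second-price auctions suffice.

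Our auctions combine known ingredients. Pooling below a random threshold is due to \citet{abb}, whose pool is priced at a known lower bound on values. Random markups over a rival's bid are standard in prior-independent design \citep{ab,hjl}. Our markups are mixtures of the prices of \citet{carrasco}, with a losing bid in the role of the seller's cost. The use of quantiles goes back to \citet{br}, and \citet{chn} exploit the linearity of rank-based revenue in the quantile function.

\subsection{Organization of the paper}
Section~\ref{model} gives the model. Section~\ref{main} states and proves the theorem, apart from one construction that is carried out in the Appendix. Section~\ref{large} compares the optimal auction with the second-price auction, and section~\ref{concl} concludes.

\section{The model}\label{model}
There is one object and there are $n$ risk-neutral bidders, whose private values are iid with distribution $F$ on $[0,\vmax]$. The seller knows that $F$ has mean $m<\vmax$, and she values the object at $c\in[0,m)$. Let $R(A,F)$ be her expected revenue from a mechanism $A$, counting $c$ when there is no sale. She maximizes $\inf_F R(A,F)$ over mechanisms. We call a deterministic auction \emph{truthful} if it is dominant-strategy incentive compatible and ex post individually rational.

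We measure everything down from $\vmax$. A bidder with value $v$ has \emph{shortfall} $\vmax-v$, and the seller's \emph{loss} is $\vmax$ minus her revenue. The ordered shortfalls are $w_1\le\dots\le w_n$, with ties ranked by the bidders' indices. The function $W(u)=\vmax-F^{-1}(u)$ is nonincreasing, and we may write
\[
w_i=W(U_{(i)}),
\]
where $U_{(1)}>\dots>U_{(n)}$ are the ordered values of iid uniform \emph{quantiles} $U_1,\dots,U_n$.

Throughout, $n$ is large. The constants in $\lesssim$, $\gtrsim$ and $O(\cdot)$ are absolute, and $o(1)$ tends to zero as $n\to\infty$ uniformly in all other parameters.

\section{The maxmin mechanism}\label{main}
\subsection{The result}
Define
\[
\omega(u)=u+(1-u)\ln(1-u)=\sum_{j\geq2}\frac{u^j}{j(j-1)},\qquad
\omega_>(u)=\sum_{j>n}\frac{u^j}{j(j-1)},
\]
\[
\xi(T)=\sum_{2\le j<n}\frac{(n-j)T^j}{j(j-1)}\Big/\sum_{j>n}\frac{(j-n)T^j}{j(j-1)} .
\]
The function $\xi$ decreases strictly from $\infty$ to $0$ on $(0,1)$. Let $T_n$ solve $\xi(T_n)=1$. Equivalently, $T_n\omega'(T_n)=n\omega(T_n)$, and $T_n$ maximizes $T^n/\omega(T)$. From now on, put
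\[
T=\max\left\{T_n,\ \omega^{-1}\!\left(\frac{\vmax-m}{\vmax-c}\right)\right\},\qquad
\theta=1-T,\qquad L=\ln\frac1\theta,
\]
\[
K=\frac{\vmax-m}{\omega(T)},\qquad \lambda=\frac{nT^{n-1}}{L},\qquad \xi=\xi(T)\in(0,1].
\]
Note that $K\le\vmax-c$, with equality if $\xi<1$. Let $F^*$ be the distribution with
\[
W^*(u)=K\,\frac{(T-u)_+}{1-u}.
\]
It is a truncated Pareto distribution with mean $m$ and an atom of size $\theta$ at $\vmax$.

\begin{theorem}[\textbf{Main result}]\label{thm}
There is an absolute constant $n_0$ such that the following holds for all $n\geq n_0$ and all $0\le c<m<\vmax$. Some lottery $A^*$ over truthful auctions satisfies
\begin{equation}\label{guarantee}
R(A^*,F)\geq \vmax-KT^n+\lambda(\E_Fv-m)\quad\text{for every $F$ on }[0,\vmax].
\end{equation}
Under $F^*$, no Bayesian incentive compatible and interim individually rational mechanism earns more than $\vmax-KT^n$. Hence $A^*$ is a maxmin mechanism, and the maxmin revenue is
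\[
\vmax-(\vmax-m)\frac{T^n}{\omega(T)} .
\]
\end{theorem}

The upper bound is that of \citet{cy}. Under $F^*$ the virtual value is $\vmax-K\geq c$ below the atom and $\vmax$ at the atom. Revenue is at most the expected highest virtual value \citep{myerson}, which is $\vmax-KT^n$. It remains to prove \eqref{guarantee}.

\subsection{The auctions}
For $2\le r\le n$ and $\rho\in(0,1)$, the \emph{anchored auction} $A(r,\rho)$ works as follows. The seller draws a uniformly random priority order. If $w_1<\rho w_r$, the top-ranked bidder wins. Otherwise the winner is the bidder with the best priority among the top $r-1$. The winner pays her critical bid. We call the bidder of rank $r$ the \emph{anchor}. Note that $A(2,\rho)$ is the second-price auction without a reserve.

For $r=3$ only, we add a \emph{safeguard}. Let $\varepsilon=n^{-3}$. Let $\chi$ be a smooth cdf supported in $[\varepsilon/2,\varepsilon]$, with $|\chi'|\lesssim\varepsilon^{-1}$ and $|\chi''|\lesssim\varepsilon^{-2}$. The seller draws $\zeta\sim\chi$ and runs the second-price auction instead if $w_3\le\zeta w_n$. The safeguard keeps an integral in the Appendix bounded.

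When $K=\vmax-c$ we also use $A(0,\rho)$, the second-price auction with a reserve that sells if and only if $w_1<\rho K$.

\begin{lemma}\label{loss}
Each of these auctions is truthful for every realization of its random draws. Weight $\rho$ by a finite measure $d\nu=s(\rho)\,d\rho/(1-\rho)$, where $s\geq0$ is nonincreasing and is zero beyond $1$. For $r\ge4$, the weighted expected loss of $A(r,\rho)$ in excess of $w_2$ is
\begin{equation}\label{dr}
d_r(w)=\int\big(w_r-\max\{w_2,\rho w_r\}\big)d\nu-\frac{r-2}{r-1}\,w_r\!\int_{w_1/w_r}^1\!\! s-\frac{1}{r-1}\,w_r\!\int_{w_2/w_r}^1\!\! s,
\end{equation}
with $d_r=0$ if $w_r=0$. For $r=3$ it is $\chi(w_3/w_n)d_3(w)$, and for $r=0$ it is
\[
d_0(w)=\int\big(K-\max\{w_2,\rho K\}\big)d\nu-K\int_{w_1/K}^\infty s .
\]
All the functions $d_r$ are concave in the ordered vector $w$, and $|d_r|\le s(0)w_r$ for $r\geq 3$.
\end{lemma}

\begin{proof}
Truthfulness is standard for $r\in\{0,2\}$, so let $r\geq3$. A bidder can win only when she is among the top $r-1$. As long as she is, her report affects neither that set, nor $w_r$, nor the safeguard. If the safeguard applies or a rival's shortfall is below $\rho w_r$, she wins exactly when she ranks first. Otherwise she wins exactly when her shortfall is below $\rho w_r$ or she has the best priority. The rule is monotone, so critical payments make it truthful.

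Suppose the safeguard does not apply. Let $y$ be the smallest shortfall among the bidders other than the priority holder. It is $w_2$ with probability $1/(r-1)$ and $w_1$ otherwise. The loss is $w_r$ if $\rho w_r\le y$, and $\min\{w_2,\rho w_r\}$ if $\rho w_r>y$. In both cases it equals
\[
w_2+w_r-\max\{w_2,\rho w_r\}-(1-\rho)w_r\mathbf 1\{\rho w_r>y\}.
\]
Integrating gives \eqref{dr}. For $r=0$ the same expression holds with $K$ in place of $w_r$ and $y=w_1$. The function $p\mapsto\int_p^\infty s$ is convex, and so is its perspective, which gives concavity. Finally, both the first term of \eqref{dr} and the sum of the subtracted terms lie in $[0,w_r\int_0^1s]$.
\end{proof}

For $2\le j\le n-1$, let $A_j(\rho)$ be the following lottery. Draw $j$ \emph{insiders} at random, and let $r$ be the overall rank of the second-best insider. The law of $r$ does not depend on the bids. Run $A(r,\rho)$ with this law of $r$. Given $r$, the best insider is uniform among the top $r-1$, so in computing allocations we may regard her as the priority holder.

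\subsection{The proof}
In the first step we choose the lottery so that $F^*$ satisfies Nature's first-order condition. In the second step we show that this condition is sufficient. We will use the estimates
\begin{equation}\label{sizes}
L\geq n-1,\qquad \xi=(1+o(1))\frac nL,\qquad\lambda=(1+o(1))\frac nL .
\end{equation}
To see them, note that the numerator of $\xi$ is $n-O(\ln n)$ when $L\geq n-1$. The denominator exceeds it by $T\omega'(T)-n\omega(T)=T(L-n)+n\theta L$, which is negative at $L=n-1$. In particular, $\theta$ times any fixed power of $nL$ is $o(1)$. Put $\kappa=\lambda\xi/n$, so that $L^{-2}\lesssim\kappa\lesssim 1/n$.

\subsubsection{First step}
For an auction run under $F^*$ and for $u\le T$, let $\Omega(u)$ be the probability that the winner's quantile is at most $u$. No sale counts as quantile $0$. We extend $\Omega$ linearly to weighted sums of auctions. The following proposition is proved in the Appendix.

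\begin{proposition}\label{construct}
For large $n$, there are a nonnegative weight on the second-price auction and finite measures $s_j(\rho)d\rho/(1-\rho)$ on the auctions $A_j(\rho)$, $2\le j\le n-1$, for which
\[
\Omega=\lambda\big(\omega-(1-\xi)\omega_>\big)\quad\text{on }[0,T].
\]
Their total weight is $\Omega'(T)/(nT^{n-1})$. They depend only on $n$ and $T$. The functions $s_j$ are nonnegative, continuous and nonincreasing, and
\[
s_j(0)\lesssim\kappa/j^2,\qquad s_j(1/4)\geq\tfrac34s_j(0),\qquad s_2(\rho)\gtrsim\kappa(1-\rho).
\]
\end{proposition}

If $\xi<1$, we add the auctions $A(0,W^*(b)/K)$, $b\in(0,T)$, with cumulative weight
\[
G(b)=\lambda(1-\xi)\frac{\omega_>'(b)}{nb^{n-1}}=\frac{\lambda(1-\xi)}{n}\sum_{i\geq1}\frac{b^i}{n-1+i}.
\]
Here $1-\rho=\theta/(1-b)$, so the function $s$ of lemma~\ref{loss} equals $(1-b)G'(b)$ for $\rho<T$ and zero for $\rho>T$. Since $i/(n-1+i)$ increases to $1$, this function is nonincreasing in $\rho$ and at most $\lambda/n$. Each added auction has $\Omega(u)=\max\{u,b\}^n$, so together they add $nu^{n-1}G(u)$ to $\Omega'(u)$.

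Call the whole combination $A^*$. It satisfies
\begin{equation}\label{target}
\Omega'(u)=\lambda\omega'(u)=-\lambda\ln(1-u)\quad\text{on }(0,T).
\end{equation}
Its total weight is $\lambda L/(nT^{n-1})=1$, so it is a lottery. Grouping its auctions by the rank of the anchor, we find that its loss is
\[
\ell(w)=w_2+d_0(w)+\chi(w_3/w_n)d_3(w)+\sum_{r\geq4}d_r(w).
\]
Let $s^{(r)}$ be the function $s$ in $d_r$. Under $A_2(\rho)$ every rank $r\ge2$ has probability at least $n^{-2}$. Therefore, with $r\geq3$ in the last two inequalities,
\begin{equation}\label{sr}
\sum_rs^{(r)}(0)\lesssim\frac1n,\qquad s^{(3)}(0)\lesssim\kappa,\qquad s^{(r)}(\tfrac14)\geq\tfrac34s^{(r)}(0),\qquad \frac{s^{(r)}(\rho)}{1-\rho}\gtrsim\frac{\kappa}{n^2}.
\end{equation}

Write $w^*_i=W^*(U_{(i)})$. We define $\nabla\ell(w^*)$ term by term, with two conventions. If $w_3^*=0$, the gradient of $\chi d_3$ is zero. If $r\geq4$ and $w_r^*=0$, the gradient of $d_r$ is its gradient at $(w_1,w_2,w_r)=(0,0,1)$, namely $s^{(r)}(0)\cdot(\frac{r-2}{r-1},\frac1{r-1},0)$. By homogeneity, this is a supergradient at $w^*$.

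Let $g(u)$ be $n$ times the expectation, given $U_1=u$, of the coordinate of $\nabla\ell(w^*)$ at the rank of $U_1$. Then for every $W$,
\begin{equation}\label{linear}
\E[\nabla\ell(w^*)\cdot(w-w^*)]=\int_0^1g\,(W-W^*)\,du.
\end{equation}

\begin{lemma}\label{foc}
We have $\E\ell(w^*)=KT^n$. Moreover, $g=\lambda$ almost everywhere on $(0,T)$, and $g(u)\le\lambda-\frac12n^2(u-T)$ on $[T,1]$.
\end{lemma}

\begin{proof}
Take a smooth $\varphi$ with compact support in $(0,T)$. Let $W=W^*+\eta\varphi$, with $|\eta|$ small enough for $W$ to decrease strictly on $[0,T]$. Given her rivals' bids and the seller's draws, a bidder's critical shortfall is $W(b)$ for some $b\in[0,T]$. Her expected contribution to the loss is $(1-b)W(b)=\int_b^1J$, where
\[
J(u)=-\big((1-u)W\big)'=K\mathbf 1\{u<T\}-\eta\big((1-u)\varphi\big)'.
\]
So the expected loss is the expectation of $J$ at the winner's quantile. This also covers no sale, which occurs only when $K=\vmax-c$. If some quantile exceeds $T$, a bidder with such a quantile wins. Thus
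\[
\E\ell(w)=KT^n-\eta\,\E\big[((1-u)\varphi)'\text{ at the winner's quantile}\big].
\]
Almost surely, the winner is the same for all $\eta$ near $0$. By \eqref{target}, the derivative at $\eta=0$ is $\int(1-u)\varphi\,\Omega''=\lambda\int\varphi$. Since $\ell$ is Lipschitz, the derivative also equals $\int g\varphi$. Hence $g=\lambda$ almost everywhere on $(0,T)$.

Fix $U_2,\dots,U_n$. With our conventions, bidder 1's coordinate of the gradient is almost surely continuous at $U_1=T$. So $g(T)=\lambda$. For $U_1=u\geq T$, that coordinate is the indicator that $U_1$ ranks second, plus a term that is $O(1/n)$ by \eqref{sr} and depends on $u$ only through its rank. The ranks of $u$ and $u'$ differ with probability at most $n|u-u'|$. Thus on $[T,1]$, $g(u)$ is $n(n-1)(1-u)u^{n-2}$ plus an $O(n)$-Lipschitz function. The first term has derivative $-(1+o(1))n^2$ there.
\end{proof}

\subsubsection{Second step}
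Fix any $F$ on $[0,\vmax]$ and its function $W$. If $\ell$ were concave, lemma~\ref{foc} would finish the proof. The only non-concave term is $\chi d_3$. We show that its excess over its tangent is covered by slack elsewhere. Define
\[
D=(\chi d_3)(w)-\nabla(\chi d_3)(w^*)\cdot w,\qquad
\Sigma=\sum_{r\geq4}\big[\nabla d_r(w^*)\cdot w-d_r(w)\big].
\]
These terms of $\ell$ are homogeneous of degree one, and $d_0$ is concave. So \eqref{linear} and lemma~\ref{foc} give
\begin{equation}\label{expansion}
\E\ell(w)\le KT^n+\lambda\int_0^1(W-W^*)+\E D-\E\Sigma-\frac{n^2}2\int_T^1(u-T)W(u)\,du .
\end{equation}
Since $\int(W-W^*)=m-\E_Fv$, the next proposition proves \eqref{guarantee} and hence theorem~\ref{thm}.

\begin{proposition}
For large $n$, $\ \E D\le\E\Sigma+\frac{n^2}2\int_T^1(u-T)W(u)\,du$.
\end{proposition}

\begin{proof}
For $a<b$ put
\[
Q(a,b)=W(a)\left(\frac{W(b)}{W(a)}-\frac{W^*(b)}{W^*(a)}\right)^2,\qquad\text{with }0/0=0.
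\]
The first term of \eqref{dr} has the form $w_rf(w_2/w_r)$ with $f''(\rho)=-s^{(r)}(\rho)/(1-\rho)$, and the other terms are concave. By \eqref{sr},
\begin{equation}\label{slack}
\Sigma\gtrsim\kappa n^{-2}\sum_{r\geq4}Q(U_{(r)},U_{(2)}).
\end{equation}
If $w_n=0$ then $D=0$, so assume $w_n>0$.

\medskip\noindent\textbf{Case 1.} $w_3^*>w_n^*/2$. We claim that $D\le\Sigma/2$. Here $\chi=1$ near $w^*$. If $w_3\geq\varepsilon w_n$, then $D\le0$ by concavity of $d_3$. So let $w_3<\varepsilon w_n$.

Suppose $w_2^*\geq w_n^*/8$. Then $D\le|d_3(w)|\lesssim\kappa n^{-3}w_n$, while the term $r=n$ in \eqref{slack} gives $\Sigma\gtrsim\kappa n^{-2}w_n$.

Suppose instead $w_2^*<w_n^*/8$, so that $w_2^*/w_3^*<1/4$. Then all partial derivatives of $d_3$ at $w^*$ are nonnegative. This is clear for $\partial_1d_3$. By \eqref{sr}, $\partial_2d_3\geq(\frac38-\ln\frac43)s^{(3)}(0)\geq0$. By concavity and homogeneity, $\partial_3d_3\geq d_3(0,0,1)=0$. Therefore $(\chi d_3)(w)\le\max\{0,d_3(w)\}\le\nabla d_3(w^*)\cdot w$, and $D\le0$.

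\medskip\noindent\textbf{Case 2.} $w_3^*\le w_n^*/2$. This implies $U_{(3)}\geq1-2\theta$. Let $p_i=w_i/w_n$ and $p_i^*=w_i^*/w_n^*$ for $i\le3$, and let a star denote evaluation at $p^*$. If $w_3^*>0$, then
\[
\frac D{w_n}=\chi^*\big[d_3-d_3^*-\nabla d_3^*\cdot(p-p^*)\big]+(\chi-\chi^*)(d_3-d_3^*)+d_3^*\big[\chi-\chi^*-\chi'(p_3^*)(p_3-p_3^*)\big].
\]
The first term is nonpositive. The others are $O(\varepsilon^{-2}|p-p^*|^2)$, because $d_3$ has a bounded gradient. If $w_3^*=0$, the same bound follows from $D/w_n=\chi(p_3)d_3(p)$. Hence $D\lesssim n^6\sum_{i\le3}Q(U_{(n)},U_{(i)})$.

On the event $U_{(3)}\geq1-2\theta$, each pair $(U_{(n)},U_{(i)})$ with $i\le 3$ has density at most $4n^4\theta^2(b-a)^{n-4}$. So
\begin{equation}\label{rare}
\E[D;\text{ Case 2}]\lesssim n^{10}\theta^2\int_{1-2\theta}^1\int_0^b(b-a)^{n-4}Q(a,b)\,da\,db.
\end{equation}
The densities of $(U_{(r)},U_{(2)})$ for $r\geq4$ sum to
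\[
n(n-1)(n-2)(1-b)(b^{n-3}-a^{n-3})\geq n^2(1-b)\,b\,(b-a)^{n-4}.
\]
Since $n^{10}\theta=o(\kappa)$, \eqref{slack} shows that the range $b\le1-\theta/2$ contributes at most $\E\Sigma/2$ to \eqref{rare}. For $b>1-\theta/2$ we have $W^*(b)=0$, so $Q(a,b)\le W(b)$. There $b-T\geq\theta/2$, so this range contributes at most $\frac{n^2}{2}\int_T^1(u-T)W$. Adding the two cases gives the result.
\end{proof}

\section{Comparing rates of convergence}\label{large}
At $T=T_n$ we have $L=n(1-\theta L/T)$, so $\theta=(1+o(1))e^{-n}$ and
\[
\lambda=\lambda_n:=\frac{T_n^n}{\omega(T_n)}=1+\theta(L-n+1)+O(n^2\theta^2)=1+(1+o(1))e^{-n}.
\]
The case $T=T_n$ applies whenever $(m-c)/(\vmax-c)\geq1-\omega(T_n)$, and this threshold is $O(ne^{-n})$. Then $A^*$ has no reserve and depends only on $n$ and $\vmax$. Inequality \eqref{guarantee} becomes
\[
R(A^*,F)\geq\E_Fv-(\lambda_n-1)(\vmax-\E_Fv)\quad\text{for every }F.
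\]
So one auction is exactly optimal for all these means at once.

By comparison, for fixed $m$ and large $n$, the best deterministic reserve guarantees $m-\alpha_n(\vmax-m)$, where $n^2\alpha_n\to1/2$ \citep{suz}. Randomizing the reserve does not help in that range when $c=0$ \citep{btc}. Pooling thus removes all but an exponentially small part of the gap between this guarantee and the mean.

\section{Conclusion}\label{concl}
With enough bidders, a seller who knows only the mean and an upper bound loses nothing, in the worst case, by committing to a dominant-strategy auction before Nature moves. We end with one extension and two limitations.
\begin{itemize}
\item \textbf{Conditionally iid values.} The bound \eqref{guarantee} is affine in the mean. So $A^*$ remains maxmin, with the same guarantee, if values are iid given an unobserved state and only their unconditional mean is known.
\item \textbf{Few bidders.} We expect the same formula for the maxmin revenue for all $n\geq3$. Our estimates do not prove it.
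\item \textbf{A bound on variance.} The anchored auctions use $\vmax$ essentially. We do not treat the second setting of \citet{suz}, where the variance is bounded instead.
\end{itemize}

\section*{Appendix: Proof of proposition \ref{construct}}
We fix the shape of the threshold measure for $j\geq3$. The unknowns are the weights of these auctions and the whole measure for $j=2$. After differentiation, the required identity becomes a small perturbation of an explicit linear equation.

\subsection*{A.1 The equation}
Put $X=T/\theta$. For quantiles $a\le u<T$ write
\[
x=\frac u{1-u},\quad \alpha=\frac a{1-a},\quad q=1-u=\frac1{1+x},\quad t=1-\frac xX,\quad z=1-\frac\alpha X,\quad \delta(a,u)=\frac{x-\alpha}{z}.
\]
Then $t\le z$ and $x-\alpha\le\delta(a,u)\le x$. Also $W^*(a)=KTz$ and $W^*(u)/W^*(a)=1-\delta(a,u)/X$. We therefore index thresholds by $\delta=X(1-\rho)\in(0,X)$. If the anchor has quantile $a$, the threshold has quantile
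\begin{equation}\label{b}
b_\delta(a)=1-\frac1{1+\delta+\rho\alpha}=\frac{\delta}{1+\delta}+\frac{\rho a}{(1+\delta)\big(1+\delta-(1+\delta-\rho)a\big)} .
\end{equation}

Let $\pi(a)$ be the probability that the safeguard applies, given $U_{(3)}=a$. It vanishes for $z\geq\varepsilon$. With $a(z)=1-\theta/(1-Tz)$, we have
\[
1-\pi=(n-3)\,a(z)^{3-n}\int_z^1\chi(z/y)\,\big(a(z)-a(y)\big)^{n-4}|a'(y)|\,dy .
\]
Since $a(z)-a(y)\le y$, the factors $1/y$ that come from differentiating $\chi$ cancel. Hence, for $z\le1/2$,
\begin{equation}\label{pi}
|\partial_z\pi|+|\partial_z^2\pi|\le n^{O(1)},\qquad 0\le1-\pi\le n^{O(1)}z .
\end{equation}

For $A_j(\rho)$, with $b=b_\delta(a)$,
\begin{equation}\label{omegaj}
\Omega(u)=j(j-1)\int_0^u(u-a)\Big[a^{j-2}\max\{u,b\}^{n-j}-(n-j)\pi(a)a^{n-3}(b-u)_+\Big]da .
\end{equation}
Indeed, without the safeguard the winner is below $u$ exactly when all insiders are below $u$ and all outsiders are below $\max\{u,b\}$. The safeguard changes this event only when the anchor ranks third, the best insider is in $(a,u)$, and one outsider is in $(u,b)$. Because $b<T$, \eqref{omegaj} gives
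\begin{equation}\label{ends}
\Omega(T)=T^n,\qquad\Omega'(T)=nT^{n-1}.
\end{equation}
The same holds for the second-price auction, where $\Omega=u^n$. This proves the claim about total weight.

Give $A_j$ the weight $\kappa\,dM_j(\delta)/(j(j-1))$, where $M_j(0)=0$, and give the second-price auction the weight $\lambda\gamma_n/(n(n-1))$. In \eqref{omegaj}, write $\max\{u,b\}^k=b^k+(u^k-b^k)_+$ and $(b-u)_+=(b-u)+(u-b)_+$. The weighted sum then satisfies
\begin{equation}\label{decomp}
\frac\Omega\lambda=\frac{\gamma_nu^n}{n(n-1)}+P+\xi(N+S),\qquad N=\sum_j\Big(1-\frac jn\Big)N_j[M_j],
\end{equation}
where sums run over $2\le j\le n-1$, $P(0)=P'(0)=0$, and
\begin{align*}
P''(u)&=\frac\xi n\sum_ju^{j-2}\int b_\delta(u)^{n-j}\,dM_j(\delta)=:\sum_{k\geq0}P_ku^k,\\
N_j[M](u)&=\int_0^u\!\!\int_0^b(u-a)\,b^{n-3}k_j(a,b)\,M(\delta(a,b))\,da\,db,\\
k_j(a,b)&=(a/b)^{j-2}-\pi(a)(a/b)^{n-3},\\
S(u)&=-\sum_j\Big(1-\frac jn\Big)\int_0^u(u-a)\pi(a)a^{n-3}\int\big(b_\delta(a)-u\big)dM_j(\delta)\,da .
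\end{align*}
These expressions make sense for signed $dM_j$. Let $P_>$ be the part of the power series $P$ of degree above $n$. Define the operators
\[
\cA f=q^3\partial_u^2\big(u^{3-n}f'(u)\big),\qquad \cD=(t\partial_x+3)\cA .
\]
We will use $\partial_x=q^2\partial_u$ and $q^3\partial_u^2f=\partial_x^2(f/q)$. The system to be solved is
\begin{equation}\label{system}
\cD(N+S+P_>/\xi)=\cD\omega_>\ \text{ on }[0,X),\qquad P_1=\dots=P_{n-3}=1 .
\end{equation}

\subsection*{A.2 The unknowns}
Let $\mu(x)=n/(n+x)^2$. On bounded continuous functions on $[0,X)$ use the norm
\[
\|\psi\|=\inf\Big\{\Lambda|c_1|+c_2:\ \Big|\psi(x)-\frac{c_1}{n+x}\Big|\le c_2\,\mu(x)\text{ for all }x\Big\},
\]
where $\Lambda\geq1$ is an absolute constant chosen in lemma~\ref{H}. For fixed $n$ and $T$ it is equivalent to the supremum norm. To $\psi$ we associate
\[
\sigma(\delta)=\frac1\delta\int_0^\delta y\psi(y)\,dy,\qquad M(\delta)=\int_0^\delta\frac{\sigma(y)}y\,dy .
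\]
Then $(\delta M)'=M+\sigma$ and $(\delta M)''=\sigma'+\sigma/\delta=\psi$. If $\|\psi\|\le1$, direct integration gives
\begin{equation}\label{basic}
|\psi|+|M'|\lesssim\frac1{n+\delta},\qquad|\sigma|\lesssim1,\qquad|M|\lesssim\ln\Big(2+\frac\delta n\Big),\qquad|\sigma'|\lesssim\mu(\delta)\ln\Big(2+\frac\delta n\Big).
\end{equation}
For the last bound, note that $\psi=1/(n+\delta)$ gives $\sigma=1-\frac n\delta\ln(1+\frac\delta n)$.

We need two particular functions. Let $B$ have density $(n-2)(1-y)^{n-3}$ on $[0,1]$, and put $\sigma_*(\delta)=\E\frac{B\delta}{1+B\delta}$. It is associated with
\begin{equation}\label{psistar}
\psi_*(\delta)=\frac{1-\E(1+B\delta)^{-2}}\delta=2\int_0^1\frac{(1-y)^{n-2}}{(1+y\delta)^3}\,dy .
\end{equation}
Restricting the expectation to $B\le1/n$ shows that
\begin{equation}\label{sigmastar}
\sigma_*'(\delta)=\E\frac B{(1+B\delta)^2}\gtrsim\mu(\delta)\ln\Big(2+\frac\delta n\Big).
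\end{equation}
Fix a smooth $\Gamma$ on $[0,1]$ that vanishes on $[0,1/4]$, is affine near $1$, and has $\Gamma(1)=1$ and $0\le\Gamma'\le3/2$. Put $\sigma_0=\Gamma(\sigma_*)$, with associated $\psi_0$ and $M_0$. Since $\sigma_*\le\delta/(n-1)$, these three functions vanish for $\delta\le n/5$. Moreover,
\begin{equation}\label{smooth}
\|f\|\lesssim1\quad\text{and}\quad|f'(\delta)|\lesssim(n+\delta)^{-2}\qquad\text{for }f=\psi_*,\ \psi_0 .
\end{equation}
For $\psi_*$ this follows from \eqref{psistar}. For large $\delta/n$ we have $\psi_0=\Gamma'(1)\psi_*+(1-\Gamma'(1))/\delta$. For bounded $\delta/n$, use $|\sigma_*'|\lesssim1/n$ and $|\sigma_*''|\lesssim1/n^2$.

The unknowns are $\psi$ and $\gamma=(\gamma_3,\dots,\gamma_{n-1})$, with norm $\max\{\|\psi\|,\max_j|\gamma_j|\}$. We take $M_2=M$, the function associated with $\psi$, and $M_j=\gamma_jM_0$ for $j\geq3$.

\subsection*{A.3 Estimates}
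In integrals over $\alpha$ or $a$, $\delta$ stands for $\delta(a,u)$. Define
\[
h(\alpha)=\frac{3\alpha}{(1+\alpha)^4},\qquad\bar h(x)=\int_x^\infty h=\tfrac32q^2-q^3,\qquad\cH f(x)=\int_0^xh(\alpha)f(\delta)\,d\alpha .
\]
Thus $\cH1=\frac12-\bar h$. We use two elementary facts. First, splitting at $\alpha=x/2$ gives, for $y\geq1$,
\begin{equation}\label{split}
\int_0^x\frac{d\alpha}{(1+\alpha)^2(y+x-\alpha)}\lesssim\frac1{y+x}.
\end{equation}
Second, for continuous $f$ and continuously differentiable $p(\alpha,x)$,
\begin{equation}\label{parts}
t\partial_x\int_0^xp\,f(\delta)\frac{d\alpha}z=p(0,x)f(x)+\int_0^x\Big(\partial_\alpha p+\frac tz\partial_xp\Big)f(\delta)\,d\alpha .
\end{equation}
To verify it, change the variable to $\delta$. Then $\alpha=(x-\delta)/(1-\delta/X)$ and $d\alpha/z=-d\delta/(1-\delta/X)$, and one can differentiate in $x$.

\begin{lemma}\label{H}
\textup{(a)} If $f(x)=(y+x)^{-2}$ with $y\geq1$, then $\cH f\le(\frac12+O(1/y))f$.

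\textup{(b)} If $|f'|\lesssim(n+x)^{-2}$, then $\cH f=(\frac12-\bar h)f+O(\mu/n)$.

\textup{(c)} For a suitable absolute $\Lambda$ and large $n$, $\|\cH\|\le3/4$.
\end{lemma}

\begin{proof}
In (a), $f(\delta)-f(x)\le2\alpha/\big(y(y+x)(y+x-\alpha)\big)$. In (b), $|f(\delta)-f(x)|\lesssim\alpha/\big((n+x)(n+x-\alpha)\big)$. Both claims follow from $\alpha h(\alpha)\lesssim(1+\alpha)^{-2}$ and \eqref{split}. They give $\cH\mu\le(\frac12+o(1))\mu$ and $\cH\frac1{n+x}=\frac1{2(n+x)}+O(\mu)$, which imply (c).
\end{proof}

\begin{lemma}\label{estimates}
Suppose $(\psi,\gamma)$ has norm at most $1$, and put $\bar\gamma=\sum_{j\geq3}\frac{(1-j/n)\gamma_j}{j(j-1)}$. Then, uniformly,
\begin{itemize}
\item[\textup{(a)}] $P_k=\gamma_{k+2}+o(1)$ for $1\le k\le n-3$, $\ P_{n-2}=o(1)$, and $\cD P_>/\xi=o(\mu)$;
\item[\textup{(b)}] $\cD S=o(\mu)$;
\item[\textup{(c)}] $\cD N=(1-2/n)(\psi+\cH\psi)+3\bar\gamma\psi_0+o(\mu)$.
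\end{itemize}
\end{lemma}

\begin{proof}
Call a term \emph{negligible} if it is at most $L^{O(1)}X^{-3}$. By \eqref{sizes}, a sum of $n$ such terms is $o(\mu)$ on $[0,X)$.

\medskip\noindent(a) By \eqref{b}, $b_\delta(u)$ has nonnegative Taylor coefficients in $u$, and $\partial_ub_\delta/\rho=\frac{T}{(1-u)(T-u)}\partial_\delta b_\delta$. Hence for an integer $l\le n$,
\[
\int_0^X\partial_u\big(b_\delta(u)^l\big)\frac{d\delta}\rho=\frac{T\,(T^l-u^l)}{(1-u)(T-u)} .
\]
All Taylor coefficients of the right side are at most $l$. Since $\rho\le1$ and $|M_j'|\lesssim1/n$, the coefficient of $u^i$ in $\int b_\delta(u)^{n-j}dM_j$ is $O(1/i)$ for $i\geq1$. For $j\geq3$ the constant term is
\[
\gamma_j\int_{n/5}^X\Big(\frac\delta{1+\delta}\Big)^{n-j}\sigma_0(\delta)\frac{d\delta}\delta=\gamma_j\big(L-\ln n+O(1)\big),
\]
because $\int_{n/5}^\infty(1-\sigma_0)\,d\delta/\delta\le\frac32\E\ln(1+\frac5{nB})\lesssim1$. Summing over $j$ and using \eqref{sizes} gives the first two claims. It also gives $|P_k|\lesssim\xi(\ln n)/k$ for $k\geq n-1$. Now
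\begin{equation}\label{series}
\cA P_>=q^3\sum_{i\geq1}P_{n-2+i}\frac{(i+1)(i+2)}{n-1+i}\,u^i .
\end{equation}
Term by term, this series and its $x$-derivative are $O(\xi\ln n\cdot\min\{n^{-2},q^2\})=o(\xi\mu)$.

\medskip\noindent(b) $S$ vanishes unless $t\le\varepsilon$. We have $1-u=\theta/(1-Tt)$, $1-a=\theta/(1-Tz)$ and $1-b_\delta(a)=\theta/(1-T\rho z)$. So $S=\theta^3\int_t^{1/2}(z-t)\,\pi\,f(z,t)\,dz$, where $f$ and its derivatives up to order four are at most $L^{O(1)}$ on $[0,\frac12]^2$. By \eqref{pi}, the first four $t$-derivatives of $S$ are at most $\theta^3L^{O(1)}$. In $\cD$, the factor $q^3\lesssim\theta^3$ offsets the three derivatives $\partial_u=-\frac{(1-Tt)^2}{T\theta}\partial_t$. Thus $\cD S$ is negligible.

\medskip\noindent(c) Fix $j$ and write $k=k_j(a,u)$. In this part, $(\psi,\sigma,M)$ means $(\psi_0,\sigma_0,M_0)$ when $j\geq3$. Put
\[
I(u)=\int_0^uk\,M(\delta)\,da,\qquad Z(u)=u^{3-n}\int_0^ub^{n-3}I(b)\,db .
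\]
Then $u^{3-n}N_j'/q=\int_0^xk\,z\,\delta M(\delta)(1+\alpha)^{-3}d\alpha+Z/q$. Differentiating twice in $x$, we obtain $\cA N_j=J_1+J_2+q^3Z''$, where
\begin{align*}
J_1&=\int_0^x\frac{k\,\psi(\delta)}{(1+\alpha)^3}\frac{d\alpha}z,\\
J_2&=\int_0^x\Big[2q^2k_u\big(\sigma(\delta)+q(1+\alpha)M(\delta)\big)+q^4k_{uu}(x-\alpha)M(\delta)\Big]\frac{d\alpha}{(1+\alpha)^3},\\
q^3Z''&=qI_x-(n-3)\frac{q^3I}u+(n-3)(n-2)\frac{q^3Z}{u^2},\\
I_x&=\int_0^x\Big[\frac{kM'(\delta)}z+q^2k_uM(\delta)\Big]\frac{d\alpha}{(1+\alpha)^2}.
\end{align*}
When $j=2$, we apply $t\partial_x$ to $J_1$ and to the first term of $I_x$ by \eqref{parts}. In all other cases we differentiate under the integral sign. There are no boundary terms, because those integrands vanish at $\delta=0$. Note that $|\psi_0'|+|M_0''|\lesssim(n+\delta)^{-2}$.

\emph{The range $\alpha\geq X/2$.} Here \eqref{pi} and $1-a/u\lesssim z$ give $|k|\le n^{O(1)}z$. This is where the safeguard is needed. The derivatives $\partial_zk$ and $\partial_u^lk$, $l\le3$, are at most $n^{O(1)}$. In $J_1$, $J_2$, $qI_x$ and their images under $t\partial_x$, every factor $1/z$ is matched by a factor $k$ or $t\le z$. Using \eqref{basic} and $\int_0^x d\alpha/(n+\delta)\lesssim L$, we see that this range contributes negligible terms. We omit them below.

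On the remaining range, $z\geq1/2$ and $k=(a/u)^{j-2}$. If $x\geq n/5$, then $u^{-n}\lesssim1$, and for $l\le3$
\begin{equation}\label{moments}
\int\frac{|\partial_u^lk|\,d\alpha}{(1+\alpha)^3}\lesssim j^{l-2},\qquad\int\frac{|\partial_u^lk|\,d\alpha}{(1+\alpha)^2}\lesssim j^{l-1},\qquad q\ln\Big(2+\frac xn\Big)\lesssim\frac1n\le\frac1j .
\end{equation}

\emph{The terms $J_2$ and $Z$ for $x\geq n/5$.} By \eqref{basic} and \eqref{moments}, $J_2$ and $t\partial_xJ_2$ are $O(q^2/j)$. Also $|I|+n|Z|+|Z'|\lesssim\ln(2+x/n)/j$. In the first term of $I_x$, the range $\alpha\le x/2$ gives $O(q/j)$, and the range $\alpha>x/2$ gives $O(q^2\ln(2+x/n))$. The second term of $I_x$ obeys the latter bound too. So $|I_x|\lesssim q/j$, and the same splitting gives $|tI_{xx}|\lesssim q/j$. Altogether,
\begin{equation}\label{lower}
(t\partial_x+3)(J_2+q^3Z'')=O(q^2/j).
\end{equation}

\emph{The terms $J_2$ and $Z$ for $x\le n/5$.} Here $N_j=0$ for $j\geq3$. For $j=2$ we have $k=1$ and $J_2=0$. Since $x=\alpha+z\delta$,
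\[
(xI)_x=\int_0^x\Big[\frac{\alpha M'(\delta)}z+(M+\sigma)(\delta)\Big]\frac{d\alpha}{(1+\alpha)^2}.
\]
By \eqref{parts},
\[
(xI)_{xx}=\frac1t\int_0^x\frac{1-\alpha}{(1+\alpha)^3}M'(\delta)\,d\alpha+\int_0^x\frac{\psi(\delta)}{(1+\alpha)^2}\frac{d\alpha}z .
\]
This is $O(1/n)$, and by \eqref{parts} again so is its derivative. Put $Y=uI$, so that $Y_{uu}=q^{-3}(xI)_{xx}$. Then $|Y''|\lesssim q^{-3}/n$ and $|Y'''|\lesssim q^{-5}/n$. As $Z(u)=\int_0^1y^{n-4}Y(uy)\,dy$, we get $|Z''|\lesssim q^{-3}/n^2$ and $|Z'''|\lesssim q^{-5}/n^2$. Hence $(t\partial_x+3)(q^3Z'')=O(n^{-2})=O(\mu/n)$. These formulas also show that $\cA N_2=0$ at $x=0$.

\emph{The term $J_1$ for $j=2$.} By \eqref{parts},
\[
(t\partial_x+3)J_1=\psi(x)+\int\Big[\frac3{z(1+\alpha)^3}-\frac3{(1+\alpha)^4}\Big]\psi(\delta)\,d\alpha .
\]
The bracket is $h(\alpha)+O(X^{-1}(1+\alpha)^{-2})$. By \eqref{split}, the right side is $\psi+\cH\psi+O(\mu/n)$.

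\emph{The term $J_1$ for $j\geq3$ and $x\geq n/5$.} We have
\[
\int_0^x\frac{(a/u)^{j-2}}{(1+\alpha)^3}\,d\alpha=u\int_0^1y^{j-2}(1-uy)\,dy=\frac1{j(j-1)}+O(q/j).
\]
For $\alpha\le x/2$, \eqref{smooth} gives $|\psi_0(\delta)/z-\psi_0(x)|\lesssim\alpha q^2$. The range $\alpha>x/2$ contributes $O(q^3\ln(2+x/n))$. By \eqref{moments}, $J_1=\psi_0/(j(j-1))+O(q^2/j)$. The same splitting, applied with $\psi_0'$, gives $t\partial_xJ_1=O(q^2/j)$.

Summed over $j$, these errors and those in \eqref{lower} are $O(\mu\ln n/n)$. This proves (c).
\end{proof}

\subsection*{A.4 Solving the system}
By lemma~\ref{estimates}, the left side of \eqref{system} is a linear operator within $o(1)$, in operator norm, of
\[
(\psi,\gamma)\mapsto(\psi+\cH\psi+3\bar\gamma\psi_0,\ \gamma).
\]
By lemma~\ref{H}(c), the inverse of the latter has norm $O(1)$. So for large $n$, \eqref{system} has a unique solution. It satisfies $\gamma_j=1+o(1)$, hence $\bar\gamma=\frac12+o(1)$, and
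\begin{equation}\label{approx}
\psi+\cH\psi=\cD\omega_>-\tfrac32\psi_0+o(1)\quad\text{in norm}.
\end{equation}
Set $\gamma_n=1-P_{n-2}$, which is positive.

Let $E=N+S+P_>/\xi-\omega_>$. Then $(t\partial_x+3)\cA E=0$, and $\cA E$ vanishes at $x=0$. So $\cA E=0$, and $u^{3-n}E'/q$ is affine in $x$. This function is $O(x^2)$ near zero, so it vanishes, and $E=0$. By \eqref{decomp},
\[
\Omega/\lambda=\omega-(1-\xi)\omega_>+(P_0-1)u^2/2 .
\]
The functional $f\mapsto Tf'(T)-nf(T)$ vanishes on $\Omega$ by \eqref{ends}. It vanishes on $\omega-(1-\xi)\omega_>$ by the definition of $\xi$. It does not vanish on $u^2$. Hence $P_0=1$, and $\Omega$ is as required.

\subsection*{A.5 Monotonicity}
It remains to show that the function $\sigma$ of the solution is increasing. Expand \eqref{psistar} in powers of $u$, using $1+yx=(1-(1-y)u)/q$. Comparing with \eqref{series} with all $P_k=1$ gives $\cA\omega_>=\psi_*-2q^3/(n-1)$. By \eqref{smooth},
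\[
\cD\omega_>=3\psi_*-\tfrac2nh+o(\mu).
\]
Put $f=2\psi_*-\psi_0$. Since $f(0)=4/(n-1)$, \eqref{smooth} gives $\bar hf=\frac4n\bar h+o(\mu)$. Then lemma~\ref{H}(b) gives $f+\cH f=\frac32f-\frac4n\bar h+o(\mu)$. Let $\beta$ solve $\beta+\cH\beta=2\bar h-h$. It follows from \eqref{approx} that
\begin{equation}\label{solution}
\psi=f+\tfrac2n\beta+o(1)\quad\text{in norm}.
\end{equation}

Let $\sigma_\beta$ be associated with $\beta$. We have $|2\bar h-h|\lesssim q^2$, so lemma~\ref{H}(a) with a large absolute $y$ gives $|\beta|\lesssim q^2$. Therefore
\begin{equation}\label{decay}
|\sigma_\beta'(x)|\lesssim q^2\ln(2+x).
\end{equation}
Next, $\phi=2+\beta$ is the fixed point of $\phi\mapsto3-h-\cH\phi$. This map is a contraction in the supremum norm and preserves the set of functions with values in $[0,3]$. So
\[
3\geq\phi\geq3-h-3\big(\tfrac12-\bar h\big)=\tfrac32+\tfrac32q^2(3-4q+2q^2)\geq\tfrac32+\tfrac32q^2 .
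\]
Consequently $1+\sigma_\beta'(x)=\phi(x)-x^{-2}\int_0^xy\phi(y)\,dy\geq\frac32q^2$. Using this for bounded $x$ and \eqref{decay} for large $x$, we get $1+\sigma_\beta'\gtrsim1$ everywhere.

By \eqref{solution}, \eqref{basic} and \eqref{sigmastar},
\[
\sigma'=(2+o(1))\sigma_*'-\sigma_0'+\tfrac2n\sigma_\beta' .
\]
For $x\le\sqrt n$ we have $\sigma_0'=0$ and $\sigma_*'=(1+o(1))/n$. So $\sigma'=\frac2n(1+\sigma_\beta'+o(1))\gtrsim\sigma_*'$. For $x\geq\sqrt n$, the last term is $o(\sigma_*')$ by \eqref{decay}, and $\sigma_0'\le\frac32\sigma_*'$. So $\sigma'\gtrsim\sigma_*'$ there too. Thus $\sigma$ is increasing, and $\sigma(\delta)\gtrsim\delta/(n+\delta)\gtrsim\delta/X$.

Finally, in terms of $\rho$, the weights are
\[
s_2(\rho)=\frac\kappa2\,\sigma\big(X(1-\rho)\big),\qquad s_j(\rho)=\frac{\kappa\gamma_j}{j(j-1)}\,\sigma_0\big(X(1-\rho)\big)\quad(j\geq3).
\]
They are nonnegative, continuous and nonincreasing, with $s_j(0)\lesssim\kappa/j^2$ and $s_2\gtrsim\kappa(1-\rho)$. On $[3X/4,X)$, both $\sigma$ and $\sigma_0$ are bounded away from zero, and by \eqref{basic} they vary by $O(nL/X)=o(1)$. This gives $s_j(1/4)\geq\frac34s_j(0)$ and completes the proof. \hfill$\square$

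\end{document}
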